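# Minimum degree conditions for spanning degenerate hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a $k$-uniform hypergraph *$t$-greedy* if its edges can be ordered so that each one meets the union of its predecessors in at most $t$ vertices. We prove that for $t<d<k$, relative minimum $d$-degree above
$$\max\Big\{\tfrac12,\ 1-\big(1-\tfrac1{k-t}\big)^{k-d}\Big\}$$
forces every spanning $t$-greedy hypergraph. Nothing is assumed about maximum degree, bandwidth or chromatic number. A few vertices may be mapped in advance, and in this form the bound is asymptotically best possible for all $k$, $d$ and $t$. In particular, minimum codegree $(1/2+o(1))n$ forces every spanning hypergraph in which each edge adds two new vertices. If each edge adds only one new vertex, this can fail even for bounded degree, and we show that $(2/3+o(1))n$ then suffices.

## §1. Introduction

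A *$k$-graph* $H$ has a vertex set $V(H)$ and a family $E(H)$ of $k$-element subsets of it. We write $v(H)$ and $e(H)$ for their sizes. The *minimum $d$-degree* $\delta_d(H)$ is the least number of edges containing a $d$-set of vertices, and $\delta_{k-1}(H)$ is the *minimum codegree*. For a $(k-1)$-set $S$, let $N(S)$ be the set of vertices that extend $S$ to an edge. An *embedding* of $F$ in $H$ is an injection $V(F)\to V(H)$ that maps edges to edges.

We are interested in which spanning hypergraphs are forced by a minimum degree condition. Rödl, Ruciński and Szemerédi [21] showed that codegree $(1/2+o(1))n$ forces a tight Hamilton cycle. Buß, Hàn and Schacht [3] obtained the following asymptotically sharp result for vertex degrees.

**Theorem 1.** *For every $\gamma>0$ and large even $n$, each $n$-vertex $3$-graph with $\delta_1(H)\ge(7/16+\gamma)\binom n2$ has a loose Hamilton cycle.* ∎

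For later work on cycles see [15]. The threshold for perfect matchings was conjectured by Hàn, Person and Schacht [9]. It follows from the reduction in [1] and the recent proof of Feige's conjecture [8, 17] (see also [16]).

**Theorem 2.** *For $1\le d<k$, $\gamma>0$ and large $n$ divisible by $k$, each $n$-vertex $k$-graph with*
$$\delta_d(H)\ge\Big(\max\Big\{\tfrac12,\,1-\big(1-\tfrac1k\big)^{k-d}\Big\}+\gamma\Big)\binom n{k-d}$$
*has a perfect matching.* ∎

Beyond matchings and cycles there are theorems for spanning hypertrees [4, 18, 19, 22] and a bandwidth theorem [14]. They concern hypergraphs of bounded degree that have small separators. For graphs some degree restriction is unavoidable: Komlós, Sárközy and Szemerédi [12] showed that minimum degree $(1/2+\gamma)n$ forces all spanning trees of maximum degree $cn/\log n$, and that this order is optimal.

We show that for hypergraphs both restrictions can be dropped. Let $F$ be a $k$-graph and $W\subseteq V(F)$. The pair $(F,W)$ is *$t$-greedy* if the edges of $F$ have an ordering $f_1,\dots,f_m$ with
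$$|f_i\cap(W\cup f_1\cup\dots\cup f_{i-1})|\le t\qquad\text{for all } i.$$
We call $F$ itself $t$-greedy if $(F,\varnothing)$ is. Matchings are $0$-greedy, loose trees are $1$-greedy, and $\ell$-paths are $\ell$-greedy. Adding $k-t$ private vertices to each edge of an arbitrary $t$-graph gives a $t$-greedy $k$-graph, its *$k$-expansion*. The $(k-1)$-greedy $k$-graphs are exactly the $1$-degenerate ones. Put
$$\sigma=\sigma(k,d,t)=1-\Big(1-\frac1{k-t}\Big)^{k-d}.$$

**Theorem 3 (Main result).** *For all integers $0\le t<d<k$ and $\gamma>0$ there are $\beta>0$, $C$ and $n_0$ with the following property. Let $H$ be a $k$-graph on $n\ge n_0$ vertices, let $(F,W)$ be $t$-greedy with $|W|\le\beta n$, and let $\varphi_0\colon W\to V(H)$ be injective. Then $\varphi_0$ extends to an embedding of $F$ in $H$, provided that*

*(a) $v(F)\le n-C$ and $\delta_d(H)\ge(\sigma+\gamma)\binom n{k-d}$, or*

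*(b) $v(F)\le n$ and $\delta_d(H)\ge(\max\{1/2,\sigma\}+\gamma)\binom n{k-d}$.*

Theorem 2 is the case $t=0$. We always have $\sigma<1-1/\mathrm e$. Hence relative $d$-degree $1-1/\mathrm e$ forces every spanning $(d-1)$-greedy hypergraph, and perfect matchings show that no smaller constant works for all $k$.

If $d\ge(k+t)/2$, or if $k-d\le(k-t-1)\ln2$, then $\sigma\le1/2$. In particular, codegree $(1/2+o(1))n$ forces every spanning $(k-2)$-greedy $k$-graph. This includes all spanning loose trees for $k\ge3$, whatever their degrees, and the $k$-expansions of all graphs for $k\ge4$.

The proof also gives sharp robustness and counting results. Let $H_p$ be obtained by keeping each edge of $H$ independently with probability $p$.

**Theorem 4.** *Let $0\le t<d<k$ and $\gamma>0$, and let $n$ be large.*

*(a) There is $K=K(k,\gamma)$ such that, under the assumptions of Theorem 3(b) and for $p\ge K n^{-(k-t-1)}\log n$, with probability $1-o(1)$ the map $\varphi_0$ extends to an embedding of $F$ in $H_p$.*

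*(b) Let $d\ge(k+t)/2$ and fix $\delta>1/2$. If $H$ has $n$ vertices and $\delta_d(H)\ge\delta\binom n{k-d}$, then every $t$-greedy $F$ on $n$ vertices has at least $\delta^{e(F)}\mathrm e^{-\gamma n}n!$ embeddings in $H$.*

Part (a) extends results for perfect matchings in [10, 20]. Part (b) extends results for matchings and $\ell$-cycles in [5, 6, 13] to the class of $t$-greedy hypergraphs.

A *sunflower* is a hypergraph whose edges all contain a common *kernel* and are otherwise disjoint. The order of $p$ in (a) is needed for a spanning sunflower with a prescribed kernel of size $t$, since every vertex must lie in an edge through that kernel. The bound in (b) is attained, up to $\mathrm e^{\gamma n}$, by random hypergraphs.

For $t=d$ one has to restrict the degrees of $F$. In the codegree case we then obtain the following.

**Theorem 5.** *For all $k\ge2$, $\Delta$ and $\gamma>0$, and for large $n$, every $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge(2/3+\gamma)n$ contains every $n$-vertex $(k-1)$-greedy $k$-graph of maximum vertex degree at most $\Delta$.*

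The next constructions show that the hypotheses of Theorem 3 cannot be relaxed. The first two are the usual space and parity barriers.

**Fact 6.**

*(a) In Theorem 3, $\sigma$ cannot be replaced by a smaller number, even for $|W|=t$.*

*(b) In Theorem 3(b), $1/2$ cannot be replaced by a smaller number when $\sigma<1/2$, even for $W=\varnothing$.*

*(c) If $t\ge d$, then no relative $d$-degree below $1$ forces all spanning $t$-greedy $k$-graphs.*

*(d) For $k=3$, codegree $(0.51-o(1))n$ does not force all spanning $2$-greedy $3$-graphs of maximum degree $4$.*

*Proof.* (a) Let $H$ consist of all $k$-sets meeting a set $A$ of size $\lfloor(\frac1{k-t}-\xi)n\rfloor$. Its relative minimum $d$-degree tends to $\sigma$ as $n\to\infty$ and $\xi\to0$. Let $F$ be a sunflower with kernel $W$ on $n-O(1)$ vertices, and map $W$ outside $A$. Every edge then needs its own vertex of $A$, but $e(F)>|A|$.

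(b) Take $|A|$ odd and close to $n/2$, and let the edges be the $k$-sets meeting $A$ in an even number of vertices. The relative minimum $d$-degree is $1/2-o(1)$, and there is no perfect matching.

(c) Label the vertices as evenly as possible by $\mathbb Z_q$. Let the edges be the $k$-sets containing no $(d+1)$-set with label sum $0$. The relative minimum $d$-degree is at least $1-\binom k{d+1}/q-o(1)$. For each $d$-set $D$, about $n/q$ vertices lie in no edge with $D$. So there is no sunflower on $n-O(1)$ vertices with a kernel of size $d$.

(d) Let $F$ consist of $n/7$ disjoint copies of $F_0=\{abx,\,aby,\,xyz_1,\,xyz_2,\,xyz_3\}$. Split $V(H)$ into $X,Y,Z$ of sizes $0.49n$, $0.49n$, $0.02n$. The edges are the triples that meet $Z$ or have an even number of vertices in $X$.

In a copy of $F_0$ avoiding $Z$, the vertices $x$ and $y$ lie in the same part, so $z_1,z_2,z_3\in Y$. Such a copy has at most three vertices in $X$. Any other copy has at most six. Hence disjoint copies cover at most $3n/7+0.06n<|X|$ vertices of $X$. ∎

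Two questions remain open. For $W=\varnothing$, $t\ge1$ and $\sigma>1/2$, we only know that the threshold lies between those of Theorems 2 and 3(b). For bounded degree and $t=d$, the setting of Theorem 5 and the one closest to Theorem 1, we do not determine the threshold. In particular, we do not claim that $2/3$ is optimal.

## §2. Proof of the main result

### 2.1. Outline of the proof

We embed $F$ one edge at a time by a random process. The next edge has $t$ vertices that are already embedded, and we have no control over their images. Since $d>t$, the link of these $t$ images still satisfies a minimum degree condition.

The Balancing Lemma (Lemma 7) uses this to choose the other $k-t$ vertices so that each is *exactly uniform* on the unused set, whatever has happened before. All densities in the unused set are then nearly submartingales (Lemma 8). This holds regardless of the degrees of $F$ and of how its edges are interlinked, so the process can run until only a constant number of vertices is left.

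To obtain a spanning embedding we stop the process early. By the Absorbing Lemma (Lemma 9), every unused vertex can then take the place of many embedded vertices. The vertices released in this way are used to finish the embedding.

Several ideas come from earlier work. Random processes guided by fractional matchings appear in [5, 11, 13]. The link between fractional matchings and Feige's inequality is from [1]. Absorption goes back to Rödl, Ruciński and Szemerédi (see [21]), and absorption by exchanging embedded vertices was used in [2].

### 2.2. Auxiliary lemmas

Throughout, $V=V(H)$ and
$$r=k-d,\qquad s=d-t,\qquad b=k-t=r+s .$$
A tuple of $k-|A|$ vertices *completes* a set $A$ if its entries together with $A$ form an edge. For $U\subseteq V$, let $\rho(A,U)$ be the proportion of tuples in $U^{k-|A|}$ that complete $A$.

If $|A|\le d$, we can expose the first $d-|A|$ entries of a random tuple. They are distinct and outside $A$ with probability at least $1-k^2/|U|$. Hence
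$$\rho(A,U)\ge\Big(1-\frac{k^2}{|U|}\Big)\min\big\{\rho(D,U)\colon |D|=d,\ A\subseteq D\subseteq A\cup U\big\}.\tag{1}$$

Let $S$ be a $t$-set and let $U\subseteq V\setminus S$ have size $N$. The pair $(S,U)$ is *$\theta$-dense* if $\rho(D,U)\ge\theta$ for all $d$-sets $D$ with $S\subseteq D\subseteq S\cup U$. Let $G(S,U)$ be the set of tuples in $U^b$ that complete $S$. A probability distribution $\nu$ on $G(S,U)$ is *$\eta$-balanced* if each coordinate is uniform on $U$ and
$$\eta\le N^b\nu(T)\le1/\eta\qquad\text{for all }T\in G(S,U).$$

**Lemma 7 (Balancing lemma).** *For every $\gamma>0$ there are $\eta>0$ and $N_0$ such that $G(S,U)$ carries an $\eta$-balanced distribution whenever $(S,U)$ is $(\sigma+\gamma)$-dense and $|U|\ge N_0$.*

We prove Lemma 7 in §3.

Next we describe the embedding process. Each edge $f_i$ has at least $b$ vertices outside $W\cup f_1\cup\dots\cup f_{i-1}$. Choose $b$ of them to form an *edge block*, and call the other $t$ vertices of $f_i$ its *root*. Every vertex outside $W$ that lies in no edge block forms a *free block* by itself. List the free blocks first, and then the edge blocks in the order of their edges. Each root is contained in the union of $W$ and the earlier blocks.

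The *process with parameters $\theta,\eta,L$* starts from $\varphi_0$. It embeds the blocks in order, as long as some block remains and the set $U$ of unused vertices of $H$ has more than $L$ elements.

- A free block is mapped to a uniformly random vertex of $U$.
- For an edge block, let $S$ be the image of its root. If $(S,U)$ is not $\theta$-dense, the process *fails* and stops. Otherwise the block is mapped to a tuple drawn from an $\eta$-balanced distribution on $G(S,U)$.

We only run the process when these distributions exist, and we fix one for each dense pair.

The next lemma is stated more generally. A *$K$-uniform removal* is a random process, which may be stopped at any time, in which each step deletes from the current set $U$ a prescribed number $j\le K$ of elements. Given the past, each element of $U$ must be deleted with probability $j/|U|$. The *density* of a set $Q\subseteq V^q$ is $|Q\cap U^q|/|U|^q$.

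**Lemma 8 (Stability lemma).** *Let $N$ be large in terms of $K$. Fix a moment of a $K$-uniform removal, and let $Q\subseteq V^q$, with $q\le K$, be determined by the history up to that moment. Consider the subsequent steps that start with $|U|\ge N$. The probability that during these steps the density of $Q$ ever falls more than $N^{-1/3}$ below its present value is at most $\exp(-N^{1/4})$.*

*Proof.* Consider a step with $|U|=M\ge N$, and put $x=j/M$. Let $\rho$ and $\rho'$ be the densities before and after it. At most a $qx$-fraction of $U^q$ is destroyed, so $|\rho'-\rho|\le K^2/M$.

Each tuple survives with probability at least $1-qx$. Since $1/2\le(1-x)^q\le1-qx+q^2x^2/2$, we get
$$\mathbb E[\rho'\mid\text{past}]\ge\rho\,\frac{1-qx}{(1-x)^q}\ge\rho-q^2x^2\ge\rho-\frac{K^4}{M^2}.$$
The sum of $M^{-2}$ over the steps in question is at most $2/N$. So the total downward drift is at most $2K^4/N\le N^{-1/3}/2$. The martingale part has increments bounded by $2K^2/M$, and the maximal form of Azuma's inequality bounds the probability by $\exp(-N^{1/3}/(64K^4))$. ∎

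For the final stage we need sets in which the last vertices of $F$ can be placed. Call $A\subseteq V$ with $|A|\le k$ *rich* if
$$\rho(A,V)\ge\frac12-\frac{|A|}{4k}.$$
Rich $k$-sets are edges. For a rich set $A$ with $|A|<k$, let $Y(A)$ be the set of all $y\notin A$ for which $A\cup\{y\}$ is rich. Since $\rho(A,V)=\frac1n\sum_{y\notin A}\rho(A\cup\{y\},V)$, we have
$$|Y(A)|\ge n/(4k).\tag{2}$$
Let $\mathcal Y$ be the family of all these sets $Y(A)$.

Given a partial embedding $\varphi$, we say that $x\in V$ *can replace* $z\in V(F)$ if $\varphi(f\setminus\{z\})\cup\{x\}\in E(H)$ for every edge $f$ containing $z$.

**Lemma 9 (Absorbing lemma).** *For all $\gamma,\eta\in(0,1)$ there is $c>0$ such that the following holds for large $n$. Suppose that*
$$\theta\ge\tfrac12+\gamma,\quad \delta_d(H)\ge(\theta+\gamma)\tbinom nr,\quad v(F)=n,\quad |W|\le\tfrac{\gamma n}{16k},\quad \sqrt n\le L\le cn .$$
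*Then there is a set $Z\subseteq V(F)\setminus W$ such that*

*(i) no edge contains two vertices of $Z$, and $Z$ avoids the blocks that the process with parameters $\theta,\eta,L$ is not scheduled to reach, as well as their roots;*

*(ii) with probability at least $1-1/n$ the process does not fail, and its outcome $\varphi$ has the following property: for every unused $x$ and every $Y\in\mathcal Y$, there are at least $2cn$ vertices $z\in Z$ such that $\varphi(z)\in Y$ and $x$ can replace $z$.*

*Proof.* Put $c_1=\eta\gamma/(8k)$ and $c=c_1^{2k+1}/(16k^2)$.

As $b\ge2$, we have $e(F)\le n/2$. So fewer than $n/4$ vertices have degree above $2k$. Discard these, the set $W$, and the at most $kL\le n/8$ vertices in unreached blocks and their roots. At least $n/2$ vertices remain. Among them we greedily choose a set $Z$ satisfying (i) with $|Z|\ge n/(4k^2)$.

Call the current set $U$ *typical* if $\rho(D,U)\ge\theta$ for all $d$-sets $D\subseteq V$, and $|Y\cap U|\ge|U|/(8k)$ for all $Y\in\mathcal Y$. At the start these densities are at least $\theta+\gamma/2$ and $3/(16k)$, by the degree condition and (2). Apply Lemma 8 with $N=\sqrt n$ and a union bound. With probability at least $1-1/(2n)$, the set $U$ stays typical throughout, and then the process does not fail.

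Suppose $U$ is typical and has size $N$. By (1), every set $A$ with $|A|\le d$ has $\rho(A,U)\ge1/2+\gamma/2$. Therefore
$$\text{any two sets of equal size $a\le d$ are completed by at least $\gamma N^{k-a}$ common tuples from $U$.}\tag{3}$$

Fix $x\in V$ and $Y\in\mathcal Y$. A step *involves* $z\in Z$ if $z$ lies in its block or in its root. Each $z$ is involved in at most $2k+1$ steps, and by (i) no step involves two vertices of $Z$. A step involving $z$ is *successful* if both of the following hold:

- if $z$ is in its block, then $\varphi(z)\in Y$;
- if it embeds an edge $f$, then $\varphi(f\setminus\{z\})\cup\{x\}\in E(H)$.

We also declare the step successful if, at its start, $x$ is already used, $U$ is not typical, or the process has stopped.

Given the past, each such step is successful with probability at least $c_1$. For a free block this follows from typicality. For an edge block with root image $S$ there are two cases.

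- Suppose $z$ is in the block. For each $y\in Y\cap U$, apply (3) to $S\cup\{y\}$ and $S\cup\{x\}$, which have size $t+1\le d$. This gives at least $\gamma N^b/(8k)$ successful tuples.
- Suppose $z$ is in the root. Apply (3) to $S$ and $(S\setminus\{\varphi(z)\})\cup\{x\}$. This gives at least $\gamma N^b$ successful tuples.

Each tuple has probability at least $\eta N^{-b}$, which proves the bound $c_1$.

The success indicators therefore dominate independent Bernoulli variables with mean $c_1$. So the number of $z\in Z$ all of whose steps are successful dominates $\mathrm{Bin}(|Z|,c_1^{2k+1})$, whose mean is at least $4cn$. By Chernoff's inequality this number is at least $2cn$, except with probability $\mathrm e^{-\Omega(n)}$. A union bound over $x$ and $Y$ gives (ii). ∎

### 2.3. Proof of the main theorem

*Proof of Theorem 3.* We may assume $\gamma<1$. Put $\beta=\gamma/(32k)$, and let $\eta$ and $N_0$ be given by Lemma 7 for $\gamma/2$.

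(a) Let $C\ge N_0$ be large, and run the process with $\theta=\sigma+\gamma/2$ and $L=C$. Since $v(F)\le n-C$, it embeds all of $F$ unless it fails. At the start, $\rho(D,U)\ge\sigma+3\gamma/4$ for all $d$-sets $D$.

For $j\ge0$ put $N_j=n/2^{j+1}$. Let *phase $j$* consist of the steps that start with $N_j<|U|\le2N_j$. Only phases with $N_j>C/2$ occur.

At the start of phase $j$, let $R_j$ consist of the unused vertices and the images of those embedded vertices that lie in the root of a block still to come. At most $2N_j$ blocks remain, so $|R_j|\le2kN_j$. Moreover $R_{j+1}\subseteq R_j$, and every $d$-set tested in phase $j$ lies in $R_j$.

For large $C$ we have, summing over the phases that occur,
$$\sum_j(2kN_j)^d\exp(-N_j^{1/4})<\frac12\qquad\text{and}\qquad\sum_jN_j^{-1/3}<\frac\gamma4 .$$
By Lemma 8, with probability at least $1/2$ there is no phase $j$ in which $\rho(D,U)$ drops by more than $N_j^{-1/3}$ for some $d$-set $D\subseteq R_j$. In that case every tested $d$-set has density above $\theta$, and the process does not fail.

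(b) Add isolated vertices so that $v(F)=n$. Apply Lemma 9 with $\gamma/2$, with $\theta=\max\{1/2,\sigma\}+\gamma/2$, and with any $L$ between $\sqrt n$ and $cn$. Let $\varphi$ be an outcome as in (ii).

Let $x_1,\dots,x_{L'}$ be the unused vertices of $H$, where $L'\le cn$. Let $u_1,\dots,u_{L'}$ be the unembedded vertices of $F$, listed block by block. For $j=1,\dots,L'$ we embed $u_j$ as follows.

If $u_j$ is free, let $A=\varnothing$. Otherwise let $A$ be the current image of the root of its block together with the earlier vertices of that block. All sets of size at most $t$ are rich by (1), and the choices below keep $A$ rich within a block.

Choose $z_j\in Z\setminus\{z_1,\dots,z_{j-1}\}$ such that $\varphi(z_j)\in Y(A)$ and $x_j$ can replace $z_j$. There are at least $cn$ choices. Map $u_j$ to $\varphi(z_j)$, and move $z_j$ to $x_j$.

Let $\psi$ be the resulting bijection. It extends $\varphi_0$. Each edge embedded by the process contains at most one moved vertex, so its image is still an edge. Each remaining edge avoids $Z$ and is mapped to a rich $k$-set, which is an edge. Thus $\psi$ is an embedding. ∎

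## §3. Proof of the Balancing Lemma

We use the sharp form of Feige's inequality [8]. A short proof is given in [16, Theorem 2].

**Theorem 10.** *Let $X_1,\dots,X_r$ be independent nonnegative random variables with means at most $1$, and let $s\ge1$. Then*
$$\mathbb P(X_1+\dots+X_r<r+s)\ge\Big(1-\frac1{r+s}\Big)^r.\qquad∎$$

*Proof of Lemma 7.* Write $G=G(S,U)$ and $N=|U|$. The set $G$ is invariant under permutations of the coordinates. Put $\eta_0=\gamma/(2k)$ and $K=2(8k)^k/\gamma$.

Let $\lambda$ give mass $\eta_0N^{-b}$ to each tuple in $G$. Its total mass $g$ is at most $\eta_0$. All its coordinates have the same marginal $\lambda_1$, and $\lambda_1(u)\le\eta_0/N$. Hence
$$p(u)=\frac{1/N-\lambda_1(u)}{1-g}$$
is a probability distribution on $U$ with $(1-\eta_0)/N\le p(u)\le2/N$.

It suffices to find a distribution on $G$ with point masses at most $KN^{-b}$ in which each $u$ appears with probability $b\,p(u)$. Indeed, permuting the coordinates at random then gives a distribution $\nu'$ with all marginals equal to $p$. The distribution $\lambda+(1-g)\nu'$ is $\eta$-balanced for $\eta=\min\{\eta_0,1/(K+1)\}$.

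Suppose there is no such distribution. For a function $w$ on $U$, write $w(T)$ for its sum over the entries of a tuple $T$. By the separation theorem there is $w\colon U\to\mathbb R$ such that
$$\mathbb E\,w(T)>b\sum_up(u)w(u)\tag{4}$$
for every random $T\in G$ with point masses at most $KN^{-b}$.

Let $A$ consist of the $\lfloor N/(2k)\rfloor$ vertices of smallest weight. Adding a constant to $w$ does not affect (4), so we may assume that $w\le0$ on $A$ and $w\ge0$ elsewhere. Let $w_+=\max\{w,0\}$, let $m=\sum_up(u)w_+(u)$, and let $a\le0$ be the average of $w$ on $A$. Since $b\,p(u)\le1/|A|$, we have
$$b\sum_up(u)w(u)\ge bm+a.\tag{5}$$

Fix a tuple $T_0$ of $s$ distinct vertices of $A$, and let $T_1\in U^r$ have independent entries with law $p$. As $(S,U)$ is $(\sigma+\gamma)$-dense,
$$\mathbb P\big((T_0,T_1)\in G\big)\ge(1-\eta_0)^r(\sigma+\gamma)\ge\sigma+\gamma/2 .$$
On the other hand, $\mathbb P(w_+(T_1)>bm)\le\sigma$. This is trivial for $m=0$. For $m>0$ it is Theorem 10 applied to $w_+/m$, because $r+s=b$. Consequently, at least $(\gamma/2)(N/2)^r$ tuples $T_1$ satisfy both $(T_0,T_1)\in G$ and $w(T_1)\le bm$.

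Now choose $T_0$ uniformly from its at least $(N/(8k))^s$ possibilities, and then choose such a tuple $T_1$ uniformly. The random tuple $T=(T_0,T_1)$ has point masses at most $KN^{-b}$, and
$$\mathbb E\,w(T)\le sa+bm\le a+bm .$$
This contradicts (4) and (5). ∎

## §4. Random subhypergraphs and counting

A random subset $\mathcal R$ of a finite set $X$ is *$q$-spread* if $\mathbb P(A\subseteq\mathcal R)\le q^{|A|}$ for all $A\subseteq X$. We use the theorem of Frankston, Kahn, Narayanan and Park [7] in the following form (see [20]). There is an absolute constant $K_0$ such that, if $\mathcal R$ is $q$-spread and $p\ge K_0q\log|X|$, then a $p$-random subset of $X$ contains a possible value of $\mathcal R$ with probability $1-o(1)$ as $|X|\to\infty$. As in [20], we first bound the probabilities of vertex assignments.

*Proof of Theorem 4(a).* Run the proof of Theorem 3(b) with $L=\lfloor cn\rfloor$, conditioned on (ii) of Lemma 9. Order the $L'\ge cn/2$ unused vertices uniformly at random, and choose each $z_j$ uniformly among its options.

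We claim that, for some constant $K_1$, any prescription of the images of $i\ge1$ vertices outside $W$ holds for $\psi$ with probability at most $(K_1/n)^i$. At the cost of a factor $2^i$, we may specify which $i_1$ of these vertices receive their final image from $\varphi$. By the upper bound in the definition of a balanced distribution, $\varphi$ obeys these $i_1$ prescriptions with probability at most $2(\eta cn)^{-i_1}$.

Now fix $\varphi$ and consider the other $i_2=i-i_1$ prescriptions. Each has one of two forms.

- The prescription $\psi(u_j)=y$ requires $z_j=\varphi^{-1}(y)$.
- The prescription $\psi(z)=y$, for $z\in Z$, requires $z=z_j$ for the index $j$ with $x_j=y$.

Suppose that $h$ vertices of $Z$ are named by prescriptions of both forms. These fix $h$ entries of the random ordering, which has probability at most $(L'-h)!/L'!\le(3/L')^h$. Given the ordering, $i_2-h$ distinct vertices of $Z$ must be chosen at specified indices. This has probability at most $(cn)^{-(i_2-h)}$. The claim follows.

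Finally, take $j$ distinct edges of $H$. There are at most $(k!\,n)^j$ ways to choose distinct preimage edges in $F$ together with bijections onto them. Each choice prescribes the images of $j$ disjoint edge blocks, that is, of $bj$ vertices outside $W$. So the edge set of $\psi(F)$ is $q$-spread with $q=k!\,K_1^b\,n^{-(b-1)}$, and the theorem of [7] applies. ∎

For counting we need balanced distributions of large entropy. The entropy estimate in the next lemma is due to Cuckler and Kahn [5], and it was applied to hypergraph matchings in [13]. We include a proof because we also need pointwise bounds.

**Lemma 11.** *For every $\alpha\in(1/2,1)$ there is $\kappa>0$ with the following property. Consider a bipartite graph with parts $X,X'$ in which each vertex is adjacent to at least an $\alpha$-fraction of the other part. Then there is a distribution on its edges with uniform marginals, with entropy at least $\log(\alpha|X||X'|)$, and with all point masses between $\kappa/(|X||X'|)$ and $1/(\kappa|X||X'|)$.*

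*Proof.* Two nonempty sets on opposite sides with no edge between them each have relative size at most $1-\alpha<1/2$. So Hall's condition for a distribution with uniform marginals holds with room to spare. It still holds after a small positive mass is placed on every edge. Hence some distribution with uniform marginals is positive on all edges.

The one of maximum entropy is then also positive on all edges. By Lagrange multipliers it has the form $f(x)g(x')/(|X||X'|)$ with $f,g>0$. Its entropy is $\log(|X||X'|)-J$, where $J=\mathbb E\log f+\mathbb E\log g\ge0$ and the expectations are uniform.

Let $a$ be the average of $f$ over the $\alpha$-fraction of $X$ where $f$ is smallest, splitting a vertex if necessary. Define $a'$ in the same way for $g$. The marginal conditions give $f\le1/(\alpha a')$ and $g\le1/(\alpha a)$. Using them again gives $f\ge\alpha a$ and $g\ge\alpha a'$. In particular $aa'\le1/\alpha$.

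By Jensen's inequality,
$$\mathbb E\log f\le\alpha\log a+(1-\alpha)\log\frac1{\alpha a'},$$
and similarly for $g$. Therefore
$$0\le J\le(2\alpha-1)\log(aa')+2(1-\alpha)\log\frac1\alpha\le\log\frac1\alpha .$$
This is the entropy bound. It also shows $aa'\ge2^{-1/(2\alpha-1)}$. Since $\alpha^2aa'\le f(x)g(x')\le(\alpha^2aa')^{-1}$, the pointwise bounds follow. ∎

*Proof of Theorem 4(b).* Choose $\xi>0$ so small that $\alpha=\delta-2\xi$ exceeds both $1/2$ and $\delta\mathrm e^{-\gamma/2}$. Put $\theta=\delta-\xi$ and $L=\lceil\sqrt n\rceil$.

Let $(S,U)$ be $\theta$-dense with $|U|=N\ge L$. View $G(S,U)$ as a bipartite graph between the injective $s$-tuples and the injective $r$-tuples from $U$. We have $r\le s$, so by (1) all relative degrees are at least $\alpha$. Lemma 11 gives a $(\kappa/2)$-balanced distribution with entropy at least
$$\log\big(\alpha N(N-1)\cdots(N-b+1)\big).$$

Run the process with these distributions, and apply Lemma 9 with $\xi$ in place of $\gamma$. Each scheduled step is carried out with probability at least $1-1/n$. By the chain rule, the outcome has entropy at least
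$$(1-1/n)\log\big(\alpha^{e(F)}n!/L!\big).$$
There are at most $(n+1)^n$ outcomes, and those violating (ii) have total probability at most $1/n$. So at least $\alpha^{e(F)}n!\,\mathrm e^{-O(\sqrt n\log n)}$ outcomes satisfy (ii).

Each of these can be completed to an embedding $\psi$ as in §2.3. The outcome is determined by $\psi$ and $z_1,\dots,z_{L'}$, so each embedding arises at most $n^L$ times. As $e(F)\le n$, the bound follows. ∎

## §5. One new vertex per edge

When $t=k-1$, a single vertex cannot be chosen uniformly, because it must lie in a given neighbourhood. We restore the balance by embedding a vertex together with some of the vertices that depend on it.

*Proof of Theorem 5.* Order $V(F)$ so that each vertex is the last vertex of at most one edge. If $v$ is last in $S_v\cup\{v\}$, call the last vertex of $S_v$ the *parent* of $v$. This defines a rooted forest.

We split this forest into blocks by repeatedly taking a deepest unassigned vertex $v$. If $v$ has no parent, it forms a block by itself. Otherwise its parent is still unassigned, and we form a block from this parent (the *centre*) and all its unassigned children (the *leaves*). Blocks have at most $\Delta+1$ vertices.

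Order the blocks by their first vertices. For a centre $v$ with a parent, $S_v$ lies in earlier blocks. For a leaf $v$, the set $S_v$ consists of the centre and vertices of earlier blocks.

We embed the blocks in this order, as long as more than $\sqrt n$ vertices are unused. Single vertices are chosen uniformly. Call the unused set $U$ *typical* if $|N(S)\cap U|\ge(2/3+\gamma/2)|U|$ for every $(k-1)$-set $S$. We stop if $U$ is not typical.

Let $U$ be typical with $|U|=N$, and consider a block with $j\ge1$ leaves. Its *valid* images are the tuples $(y,u_1,\dots,u_j)$ of distinct vertices of $U$ with $y\in N_0$ and $u_i\in N_i(y)$. Here $N_0$ is a neighbourhood or all of $U$, and $N_i(y)=N(S_i\cup\{y\})$ for some $(k-2)$-set $S_i$ of used vertices. Note that $u\in N_i(y)$ if and only if $y\in N_i(u)$.

**Claim 12.** *There is a distribution on the valid tuples in which each vertex of $U$ appears with probability $(j+1)/N$, and each valid tuple has probability at least $(\gamma/4)N^{-j-1}$.*

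*Proof.* As in §3, first place mass $(\gamma/4)N^{-j-1}$ on every valid tuple. It remains to find a random valid tuple containing each $u$ with probability $(j+1)p(u)$, where $p$ is a probability distribution with $(1-\gamma/4)/N\le p\le2/N$. Every neighbourhood has $p$-measure at least $2/3+\gamma/4$.

If this is impossible, then some $w\colon U\to\mathbb R$ satisfies $w(T)>(j+1)\sum_up(u)w(u)$ for all valid $T$. Let $a_1,\dots,a_j$ be the $j$ lightest vertices in increasing order of weight, and normalise so that $w(a_j)=0$. With $m=\sum_up(u)w_+(u)$, we have for large $N$
$$(j+1)\sum_up(u)w(u)\ge(j+1)m+w(a_1)/2 .$$
So we reach a contradiction once we find a random valid $T$ that contains $a_1$ with probability at least $1/2$ and has $\mathbb E\,w_+(T)\le(j+1)m$.

Suppose $j\ge2$. Draw $y$ from $p$ conditioned on $N_0$, so that $\mathbb E\,w_+(y)\le3m/2$. For each $i$ we have $a_i\in N_i(y)$ with probability at least $1/2$, and in that case we take $u_i=a_i$. Otherwise we take a fresh $u_i\in N_i(y)\setminus\{a_1,\dots,a_j\}$ with $w_+(u_i)\le3m/2$, which exists by Markov's inequality. Then
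$$\mathbb E\,w_+(T)\le\tfrac32m+\tfrac34jm\le(j+1)m .$$

Suppose $j=1$. Let $q_1$ and $q_2$ be maximal with $p(w_+\ge q_1)\ge2/3$ and $p(w_+\ge q_2)\ge1/3$. Then $m\ge(q_1+q_2)/3$. The set $N_0\cap N_1(a_1)$ has measure above $1/3$, so there is a valid pair $(y,a_1)$ with $w_+(y)\le q_2$. There is also a valid pair in which both vertices have $w_+\le q_1$. Taking these pairs with probabilities $2/3$ and $1/3$ gives $\mathbb E\,w_+(T)\le\frac23(q_1+q_2)\le2m$. ∎

We embed each block with leaves according to Claim 12. The resulting process is a $K$-uniform removal with $K=\Delta+1$. By Lemma 8, $U$ stays typical with probability $1-o(1)$.

It remains to adapt the absorption. A step *involves* the vertices of its block and of the edges it completes. At least $n/2$ vertices are leaves or form a block by themselves. Since degrees are bounded, we can choose a set $Z$ of $\Omega(n)$ such vertices so that no step involves two of them and no unreached step involves any. Each $z\in Z$ is involved in at most $\Delta+1$ steps.

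Let $\mathcal Y$ consist of $V$ and all neighbourhoods $N(S)$. Fix an unused vertex $x$ and a set $Y\in\mathcal Y$. Define success as in Lemma 9, requiring now that every edge through $z$ completed in the step remains an edge when $\varphi(z)$ is replaced by $x$. We check that a step involving $z$ succeeds with probability $\Omega(1)$.

- If $z$ forms a block by itself, this follows from typicality.
- If $z$ lies in an earlier block, each vertex of the present block has to lie in at most two neighbourhoods. This leaves at least $N/4$ choices for each of them.
- If $z$ is the $i$-th leaf, first choose its image $u\in Y\cap U$. Then choose $y\in N_0\cap N_i(u)\cap N_i(x)$, for which there are at least $\gamma N$ options. Then choose the other leaves.

In the last two cases there are $\Omega(N^{j+1})$ successful tuples, and Claim 12 gives the required probability.

As in Lemma 9, with probability $1-o(1)$ every unused $x$ and every $Y\in\mathcal Y$ admit $\Omega(n)$ vertices $z\in Z$ with $\varphi(z)\in Y$ that $x$ can replace. We now embed the at most $\sqrt n$ remaining vertices $v$ by the exchanges of §2.3, block by block and with centres first. For $Y$ we take the neighbourhood of the image of $S_v$, or $V$ if $v$ has no parent. This gives an embedding of $F$. ∎
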